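\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\htau}{\widehat{\tau}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{\bf A Short Proof of Asymptotic Normality for the Online Debiased
Lasso in Generalized Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Luo, Han, Lin and
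Huang that the online debiased lasso (ODL) is asymptotically normal in
high-dimensional generalized linear models. The estimator is left unchanged.
The main step is to measure the error of the online lasso in the norm of the
information matrix that the algorithm stores. In this norm, each new batch
adds a fixed amount to the error bound instead of multiplying it by a
constant. One inequality controls both the online lasso and the
low-dimensional projection, and the only probabilistic tools are a Chernoff
bound and Lyapunov's central limit theorem. The proof also gives more than the
original one: the remainder bound is polynomial, rather than exponential, in
the number of batches, and it involves the sum of the two sparsity levels
rather than their product.
\end{abstract}

\noindent{\it Keywords:} Asymptotic normality, high-dimensional data, online
debiased lasso, renewable estimation, streaming data.

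\section{Introduction}
When observations arrive in batches and are discarded once processed, an
estimate can be revised only from the newest batch and a few stored summaries.
If the predictors also outnumber the observations, every revision has to be
regularized, and the resulting bias has to be removed before a confidence
interval can be reported. This paper concerns the theory of one such procedure
for generalized linear models (GLMs), the online debiased lasso (ODL) of
\citet{Luo2021}, published as \citet{Luo2023}. We refer throughout to the
statements and numbering of the 2021 version.

The procedure joins two lines of work. In low dimensions,
\citet{Schifano2016} and \citet{LuoSong2020} represent past batches by
accumulated information matrices. For a static high-dimensional sample,
\citet{Zhang2014}, \citet{vdG2014} and \citet{JM2014} obtain asymptotically
normal estimators by debiasing the lasso. \citet{Han2021} combined these ideas
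in the linear model, where summary statistics reproduce the pooled lasso
exactly. In a GLM they do not. ODL therefore replaces the past loss by a
quadratic form centered at the previous estimate, so that each estimate
inherits the error of its predecessor.

The main result of \citet{Luo2021}, their Theorem 3, shows that inference
remains valid in spite of this. Most of the proof goes into the error of the
online lasso. The surrogate loss is written as the pooled loss plus three
error terms, a fourth term is bounded by an empirical process inequality, and
a margin condition is applied in two separate cases. Offline lasso theory is
cited for the first batch and for the projection step. The constants are
multiplied by a fixed factor at every batch, so the number of batches $b$ must
be $o(\log N_b)$, where $N_b$ is the total sample size.

Recent papers avoid this exponential factor by changing the estimator.
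\citet{Gao2026}, \citet{Ham2026} and \citet{Peng2026} restore a gradient term
that ODL omits, and obtain error bounds whose constants do not depend on $b$.
The last two also develop inference, for partially penalized tests and for
trace regression respectively. These results do not apply to the original
estimator, for which we know of no proof other than that of its authors.

Our proof never compares the surrogate with the pooled loss. Let $a_j$ be the
error after batch $j$, measured in the norm of the stored information matrix.
The optimality condition of the update gives
\begin{equation}\label{eq:idea}
a_j^2\le a_{j-1}^2+\theta_j a_j,\qquad\text{and hence}\qquad
a_j\le a_{j-1}+\theta_j,
\end{equation}
where $\theta_j$ is of order $\sqrt{(s_0+s_r+j)\log p}$, with $s_0,s_r$ the
sparsity levels and $p$ the dimension. Our contributions are as follows.
(i) We prove the theorem from \eqref{eq:idea}, with no empirical process
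theory, no cone or case analysis, and no cited lasso result. (ii) We weaken its
hypotheses, so that $b$ may grow like a power of $N_b$. (iii) We obtain the
normal limit from a sum of independent variables, with no martingale argument.

The individual devices are known. Errors are measured in an accumulated
information norm in the analysis of recursive least squares
\citep{LaiWei1982} and of the online Newton step \citep{Hazan2007}. The
gradient form of the basic inequality is used by \citet{HuangZhang2012}, and
localization by rescaling the error by \citet{vdG2008} and \citet{Luo2021}.
Curvature bounds with an $\ell_1$ slack appear in \citet{BvdG2011} and
\citet{Negahban2012}. Our treatment of estimated weights in the projection
follows \citet{vdG2014}, and the final three-term decomposition is that of
\citet{Luo2021}. What we add is the recursion \eqref{eq:idea} for this
estimator, and the reduction of all three error analyses to one inequality,
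Lemma~\ref{lem:event}.

Section~\ref{sec:method} recalls the estimator, Section~\ref{sec:asymptotic}
states the results, and Section~\ref{sec:discussion} comments on their scope.
The Appendix contains the proofs.

\subsection{Notation}
For a positive semidefinite matrix $A$, put $\|u\|_A=(u^\top Au)^{1/2}$. The
largest absolute entry of a vector or matrix is $\|\cdot\|_\infty$. We write
$e_k$ for the $k$-th coordinate vector, $u_S$ for the restriction of $u$ to a
set $S$ of coordinates, and $u_{-r}$ for $u$ without coordinate $r$. The symbol
$\lesssim$ hides a factor that depends only on the constants $K$ and $C$ of
Section~\ref{sec:asymptotic}.

\section{Methodology}\label{sec:method}
The data $(x_i,y_i)\in\R^p\times\R$, $p\ge2$, come in batches
$\mD_1,\dots,\mD_b$ of sizes $n_1,\dots,n_b$, and $N_j=n_1+\dots+n_j$. Given
$x_i$, the response has density
\[
a(y;\phi)\exp\bigl[\{y\,x_i^\top\beta^0-G(x_i^\top\beta^0)\}/\phi\bigr],
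\]
where $\phi>0$ is fixed and $G$ is the convex cumulant function. With $g=G'$,
the noise $\varepsilon_i=y_i-g(x_i^\top\beta^0)$ has conditional mean zero and
conditional variance $\phi g'(x_i^\top\beta^0)$. The link is thus canonical,
as it is in \citet{Luo2021}, whose information matrices have weights $g'$. We
fix a coordinate $r$ and make inference on $\beta^0_r$.

\subsection{Online lasso estimator}
The loss of batch $j$ and its Hessian are
\[
\mL_j(\beta)=\sum_{i\in\mD_j}\{G(x_i^\top\beta)-y_ix_i^\top\beta\},\qquad
J^{(j)}(\beta)=\sum_{i\in\mD_j}g'(x_i^\top\beta)\,x_ix_i^\top .
\]
Given tuning parameters $\lambda_j$, put $\Lambda_j=N_j\lambda_j$. Starting
from $A_0=0$, define
\begin{gather}
\hb^{(j)}\in\argmin_{\beta\in\R^p}\Bigl\{\mL_j(\beta)
+\tfrac12\|\beta-\hb^{(j-1)}\|_{A_{j-1}}^2+\Lambda_j\|\beta\|_1\Bigr\},
\label{eq:lasso}\\
H_j=J^{(j)}(\hb^{(j)}),\qquad A_j=A_{j-1}+H_j. \notag
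\end{gather}
The quadratic term is absent for $j=1$. The objective in \eqref{eq:lasso} is
$N_j$ times that of \citet{Luo2021}, who write it with the deviance and the
Hessian of the deviance; see also Remark~\ref{rem:half}. Our results hold for
any choice of minimizers.

\subsection{Online debiased lasso}
The low-dimensional projection and its normalizing factor are
\begin{equation}\label{eq:proj}
\hv^{(j)}\in\argmin_{v\in\R^p:\ v_r=1}
\Bigl\{\tfrac12\|v\|_{A_j}^2+\Lambda_j\|v_{-r}\|_1\Bigr\},
\qquad \htau=e_r^\top A_b\hv^{(b)},
\end{equation}
and the ODL estimator is
\begin{equation}\label{eq:odl}
\hb_{\mathrm{on},r}=\hb^{(b)}_r+\frac1{\htau}\sum_{j=1}^b(\hv^{(j)})^\top
\Bigl[\sum_{i\in\mD_j}x_i\{y_i-g(x_i^\top\hb^{(j)})\}
-H_j(\hb^{(b)}-\hb^{(j)})\Bigr].
\end{equation}
In the original notation, $A_j=\widetilde J^{(j)}$,
$\hv^{(j)}=-\widetilde\gamma_r^{(j)}$ and $\htau=\htau_r^{(b)}$, and the
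vector $\widehat z_r^{(j)}$ has entries $x_i^\top\hv^{(j)}$, $i\in\mD_j$.

\section{Asymptotic properties}\label{sec:asymptotic}
Let $J=\E\{g'(x_i^\top\beta^0)x_ix_i^\top\}$ and $\tau=1/(J^{-1})_{rr}$. The
population version of $\hv^{(j)}$ is $v^0=\tau J^{-1}e_r$; it satisfies
$v^0_r=1$ and $Jv^0=\tau e_r$. Let $s_0$ and $s_r$ count the nonzero entries
of $\beta^0$ and $v^0_{-r}$, and put
\[
q_j=s_0+s_r+j .
\]

\begin{assumption}\label{ass:model}
For a constant $K\ge\max(1,\phi)$, the following hold almost surely.

(A1) The pairs $(x_i,y_i)$ are i.i.d., and $\|x_i\|_\infty\le K$.

(A2) $|x_i^\top v^0|\le K$.

(A3) For all $\beta,\beta'$ within $\ell_1$-distance $1/K$ of $\beta^0$,
\[
1/K\le g'(x_i^\top\beta)\le K,\qquad
|g'(x_i^\top\beta)-g'(x_i^\top\beta')|\le K|x_i^\top(\beta-\beta')|.
\]

(A4) The smallest eigenvalue of $J$ is at least $1/K$.
\end{assumption}

This is Assumption 1 of \citet{Luo2021} with all constants merged into one. We
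omit their bound on $x_i^\top\beta^0$, which we do not need.

\begin{assumption}\label{ass:size}
For a constant $C\ge32K^6$ and all $j\le b$,
\[
\lambda_j=C\sqrt{\log p/N_j}\qquad\text{and}\qquad
j^3q_j\lambda_j\le10^{-3}K^{-4}.
\]
\end{assumption}

The last condition says that $N_j\ge c\,j^6q_j^2\log p$ for a suitable constant
$c$. Errors will be measured in the unit
\[
\theta_j=10C\sqrt{Kq_j\log p},\qquad\text{which satisfies}\qquad
\theta_j^2=100Kq_j\lambda_j\Lambda_j .
\]

\begin{theorem}\label{thm:lasso}
Under Assumptions \ref{ass:model} and \ref{ass:size}, there is an event $\mE$
of probability at least $1-p^{-2}$ on which, for all $j\le b$,
\[
\|\hb^{(j)}-\beta^0\|_{A_j}\le j\theta_j,\qquad
\Lambda_j\|\hb^{(j)}-\beta^0\|_1\le2j^2\theta_j^2 .
\]
\end{theorem}

The projection obeys a similar bound on the same event.

\begin{theorem}\label{thm:proj}
Under Assumptions \ref{ass:model} and \ref{ass:size}, on $\mE$ and for all
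$j\le b$,
\[
\|\hv^{(j)}-v^0\|_{A_j}^2+\Lambda_j\|\hv^{(j)}-v^0\|_1\le3K^6j^3\theta_j^2 .
\]
\end{theorem}

To state the main result, define
\[
W_r=\frac1{\sqrt{N_b}}\sum_{j=1}^b\sum_{i\in\mD_j}(x_i^\top\hv^{(j)})\,
\varepsilon_i,\qquad
W_r^0=\frac1{\sqrt{N_b}}\sum_{j=1}^b\sum_{i\in\mD_j}(x_i^\top v^0)\,
\varepsilon_i .
\]

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:model} and \ref{ass:size}, on $\mE$ we have
$\htau>0$ and
\begin{equation}\label{eq:main}
\frac{\htau}{\sqrt{N_b}}(\hb_{\mathrm{on},r}-\beta^0_r)=W_r+V_r,\qquad
|V_r|+|W_r-W_r^0|\lesssim\frac{b^4q_b\log p}{\sqrt{N_b}} .
\end{equation}
If moreover $p\to\infty$ and $b^4q_b\log p=o(\sqrt{N_b})$, then $V_r=o_p(1)$
and $W_r/\sqrt{\phi\tau}$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

The original theorem is a special case. Its hypotheses involve the constants
$c_1^{(j)}$ of Theorem 1 in \citet{Luo2021}. As constructed there, these grow
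geometrically in $j$, with ratio $36K_2^2/k_2^2>1$ in that paper's notation.
We use only that $\sup_jj^8/c_1^{(j)}<\infty$.

\begin{corollary}[{\citealp[Theorem 3]{Luo2021}}]\label{cor:original}
Let Assumption \ref{ass:model} hold, with $s_0,s_r\ge1$ and $p\to\infty$. Let
$\lambda_j=C\sqrt{\log p/N_j}$ with $C$ a sufficiently large constant. Suppose
that, for a sufficiently large constant $c$ and some $\epsilon>0$,
\[
b=o(\log N_b),\qquad N_j\ge c\,c_1^{(j)}s_0^2s_r^2\log p\quad(j\le b),\qquad
s_0s_r\log(p)\,N_b^{-1/2+\epsilon}=o(1).
\]
Then $\htau(\hb_{\mathrm{on},r}-\beta_r^0)/\sqrt{N_b}=W_r+V_r$, where
$V_r=o_p(1)$ and $W_r/\sqrt{\phi\tau}$ converges in distribution to
$\mathcal N(0,1)$.
\end{corollary}

\begin{remark}
The original statement also assumes $n_1\ge cs_0\log p$ and
$s_0^2\log(p)\log(N_b)N_b^{-1/2+\epsilon}=o(1)$. Neither needs to be imposed
here. Conversely, we have written out two conventions on which the original
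proof relies. Its bounds hold with probability $1-p^{-2}$, so its limits are
taken as $p\to\infty$. Its condition on $N_j$ is empty if a sparsity level is
zero, so these levels are counted as at least one. The finite-sample bound
\eqref{eq:main} needs neither convention.
\end{remark}

\begin{remark}
With batches of equal size, $j^3q_j\lambda_j$ increases in $j$. The single
condition $b^4q_b\log p=o(\sqrt{N_b})$ then implies the sample size condition
in Assumption \ref{ass:size}, for large $N_b$. For bounded sparsity and
$\log p=O(\log N_b)$, this permits $b=O(N_b^\alpha)$ for any $\alpha<1/10$. For
bounded $b$, it is the usual offline condition
$(s_0+s_r+1)\log p=o(\sqrt{N_b})$.
\end{remark}

\begin{remark}
\citet{Luo2021} appeal to the martingale central limit theorem for $W_r$.
However, $\hv^{(j)}$ depends on the responses of batch $j$ through $H_j$, so
the terms of $W_r$ need not be martingale differences. The comparison with
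$W_r^0$ in \eqref{eq:main} avoids this issue.
\end{remark}

\section{Discussion}\label{sec:discussion}
The exponential factor in the original analysis of ODL comes from the proof and
not from the estimator. The quadratic term in \eqref{eq:lasso} passes on the
previous error with coefficient one, provided that both errors are measured in
the norm defining that term. Changing norms at every step costs a constant
factor each time.

Some restriction on the number of batches remains natural, because every update
shrinks an estimate that has already been shrunk. \citet{Guo2026} give a least
squares example in which a recursion of this type eventually loses the true
support. For very long streams, the corrected estimators cited in the
Introduction are preferable. We have not optimized the powers of $b$.

Theorems \ref{thm:lasso} and \ref{thm:proj} are the auxiliary bounds that the
main theorem requires, and they differ from their counterparts in
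\citet{Luo2021}. We do not claim the first under the sole sample size condition
$n_1\ge cs_0\log p$. The second involves $s_0$ as well as $s_r$, as does the
offline bound of \citet{vdG2014}. Like the original theorem, our results do not
cover data-driven tuning or variance estimation.

\section*{Appendix}
Assumptions \ref{ass:model} and \ref{ass:size} are in force throughout. Write
\[
u^{(j)}=\hb^{(j)}-\beta^0,\qquad h^{(j)}=\hv^{(j)}-v^0,\qquad
A_j^0=\sum_{k=1}^jJ^{(k)}(\beta^0),
\]
and introduce the two centered sums
\[
\xi^{(j)}=\sum_{i\in\mD_j}x_i\varepsilon_i,\qquad
\zeta^{(j)}=(N_jJ-A_j^0)\,v^0 .
\]
The first lemma defines the event $\mE$. It involves no estimator, and we prove
it at the end.

\begin{lemma}\label{lem:event}
There is an event $\mE$ of probability at least $1-p^{-2}$ on which, for all
$j\le b$, $w\in\{\xi^{(j)},\zeta^{(j)}\}$, $u\in\R^p$ and $|S|\le q_j$,
\[
4|u^\top w|+8\Lambda_j\|u_S\|_1\le3\Lambda_j\|u\|_1+\theta_j\|u\|_{A_j^0}.
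\]
\end{lemma}

We work on $\mE$ until the central limit theorem is needed. The next lemma
applies to both \eqref{eq:lasso} and \eqref{eq:proj}.

\begin{lemma}\label{lem:basic}
Let $f$ be convex and let $\vartheta\in\R^p$ have at most $q_j$ nonzero entries.
Suppose that $u$ lies on the segment from $0$ to a minimizer of
$f(\cdot)+\Lambda_j\|\vartheta+\cdot\|_1$ over a linear subspace, and that $f$
is differentiable at $u$. Then, for $w\in\{\xi^{(j)},\zeta^{(j)}\}$,
\[
4u^\top\{\nabla f(u)+w\}+\Lambda_j\|u\|_1\le\theta_j\|u\|_{A_j^0}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the support of $\vartheta$ and let $0<t<1$. The objective is convex,
so it is nonincreasing along the segment. Using this, the convexity of the
norm, and the triangle inequality in turn, we get
\begin{align*}
f(u)-f(tu)&\le\Lambda_j(\|\vartheta+tu\|_1-\|\vartheta+u\|_1)\\
&\le(1-t)\Lambda_j(\|\vartheta\|_1-\|\vartheta+u\|_1)
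\le(1-t)\Lambda_j(2\|u_S\|_1-\|u\|_1).
\end{align*}
Dividing by $1-t$ and letting $t\uparrow1$ gives
$u^\top\nabla f(u)+\Lambda_j\|u\|_1\le2\Lambda_j\|u_S\|_1$. Add $u^\top w$ to
both sides, multiply by $4$, and apply Lemma \ref{lem:event}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lasso}]
Let $\mB$ be the closed $\ell_1$-ball of radius $\rho=1/(4K^3)$ about
$\beta^0$. By (A1) and (A3), $g'(x_i^\top\beta)$ is at least $1/K$ on $\mB$
and varies there by at most $2K^2\rho=1/(2K)$. Hence
\begin{equation}\label{eq:weights}
g'(x_i^\top\beta)\ge\tfrac12\,g'(x_i^\top\beta')\qquad
\text{for all }\beta,\beta'\in\mB .
\end{equation}
Put $a_j=\|u^{(j)}\|_{A_j}$, with $u^{(0)}=0$ and $a_0=0$. We prove the two
bounds by induction on $j$, together with the claim $\hb^{(j)}\in\mB$.

Let $u=u^{(j)}$ if $\|u^{(j)}\|_1\le\rho$, and
$u=\rho u^{(j)}/\|u^{(j)}\|_1$ otherwise. Put $H=J^{(j)}(\beta^0+u)$ and
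$a=\|u\|_{A_{j-1}+H}$. The point $\beta^0+u$ and all earlier estimates lie in
$\mB$, so \eqref{eq:weights} gives $\|u\|_{A_j^0}\le2a$. For the function
$f(\cdot)=\mL_j(\beta^0+\cdot)+\frac12\|\cdot-u^{(j-1)}\|_{A_{j-1}}^2$, we have
\begin{align*}
u^\top\{\nabla f(u)+\xi^{(j)}\}
&=\sum_{i\in\mD_j}\{g(x_i^\top\beta^0+x_i^\top u)-g(x_i^\top\beta^0)\}\,
x_i^\top u+u^\top A_{j-1}(u-u^{(j-1)})\\
&\ge\tfrac12\|u\|_H^2+\tfrac12\|u\|_{A_{j-1}}^2-\tfrac12a_{j-1}^2
=\tfrac12(a^2-a_{j-1}^2).
\end{align*}
Here the sum is bounded by the mean value theorem and \eqref{eq:weights}, and
the last term by $\|u-u^{(j-1)}\|_{A_{j-1}}^2\ge0$. Lemma \ref{lem:basic} with
$\vartheta=\beta^0$ now yields
\begin{equation}\label{eq:recursion}
2a^2+\Lambda_j\|u\|_1\le2a_{j-1}^2+2\theta_ja .
\end{equation}
In particular $a(a-\theta_j)\le a_{j-1}^2$, so
$a\le a_{j-1}+\theta_j\le j\theta_j$, as $\theta_j$ increases in $j$.
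Substituting this back into \eqref{eq:recursion} gives
\[
\Lambda_j\|u\|_1\le2\{(j-1)^2+j\}\theta_j^2\le2j^2\theta_j^2 .
\]
Thus $\|u\|_1\le200Kj^2q_j\lambda_j<\rho$ by Assumption \ref{ass:size}. No
rescaling took place, so $u=u^{(j)}$ and $a=a_j$, and the induction is complete.
\end{proof}

Since all the estimates lie in $\mB$, (A3) and \eqref{eq:weights} give two facts
for later use:
\begin{equation}\label{eq:facts}
\|\cdot\|_{A_j^0}\le2\|\cdot\|_{A_j},\qquad
\sum_{k=1}^j\sum_{i\in\mD_k}(x_i^\top u^{(k)})^2\le K\sum_{k=1}^ja_k^2
\le Kj^3\theta_j^2 .
\end{equation}

\begin{remark}\label{rem:half}
The symbol $\widetilde J$ in \citet{Luo2021} stands for the Hessian of the
deviance in the lasso step and for half of it in the debiasing step. If the
latter matrix is used in both steps, the quadratic term in \eqref{eq:lasso} is
halved. Then \eqref{eq:recursion} holds by the same computation with $a^2$ and
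$a_j^2$ halved, and only the numerical constants in the error bounds change.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $f(\cdot)=\frac12\|v^0+\cdot\|_{A_j}^2$. The vector $h=h^{(j)}$ minimizes
$f(\cdot)+\Lambda_j\|v^0+\cdot\|_1$ over the subspace $\{h_r=0\}$, and $v^0$ has
$s_r+1\le q_j$ nonzero entries. Since $h^\top Jv^0=\tau h_r=0$,
\[
h^\top\{\nabla f(h)+\zeta^{(j)}\}=\|h\|_{A_j}^2+h^\top(A_j-A_j^0)v^0 .
\]
By (A2), (A3), the Cauchy--Schwarz inequality and \eqref{eq:facts},
\[
|h^\top(A_j-A_j^0)v^0|
\le K^2\sum_{k=1}^j\sum_{i\in\mD_k}|x_i^\top u^{(k)}|\,|x_i^\top h|
\le K^3j^{3/2}\theta_j\|h\|_{A_j}.
\]
Lemma \ref{lem:basic} with $\vartheta=v^0$ therefore gives
\[
4\|h\|_{A_j}^2+\Lambda_j\|h\|_1\le6K^3j^{3/2}\theta_j\|h\|_{A_j}
\le3\|h\|_{A_j}^2+3K^6j^3\theta_j^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The optimality conditions for \eqref{eq:proj} give
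\begin{equation}\label{eq:kkt}
\|\htau e_r-A_b\hv^{(b)}\|_\infty\le\Lambda_b,\qquad
\htau=\|\hv^{(b)}\|_{A_b}^2+\Lambda_b\|\hv^{(b)}_{-r}\|_1 .
\end{equation}
Lemma \ref{lem:event} with $u=e_r$ and $S=\{r\}$, together with
\eqref{eq:facts}, shows that $\|e_r\|_{A_b}>0$. Hence $\htau>0$. Substituting
$y_i=g(x_i^\top\beta^0)+\varepsilon_i$ in \eqref{eq:odl}, we find
$\sqrt{N_b}\,V_r=T_1+T_2+T_3$, where
\begin{gather*}
T_1=\sum_{j=1}^b\sum_{i\in\mD_j}(x_i^\top\hv^{(j)})\bigl\{g(x_i^\top\beta^0)
-g(x_i^\top\hb^{(j)})+g'(x_i^\top\hb^{(j)})\,x_i^\top u^{(j)}\bigr\},\\
T_2=(\htau e_r-A_b\hv^{(b)})^\top u^{(b)},\qquad
T_3=\sum_{j=1}^b(h^{(b)}-h^{(j)})^\top H_ju^{(b)} .
\end{gather*}
Theorem \ref{thm:proj} and Assumption \ref{ass:size} give
$\|h^{(j)}\|_1\lesssim j^3q_j\lambda_j\le1$, so $|x_i^\top\hv^{(j)}|\lesssim1$
by (A1) and (A2). By (A3), the expression in braces is at most
$K(x_i^\top u^{(j)})^2$ in absolute value. We apply \eqref{eq:facts} to $T_1$,
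\eqref{eq:kkt} to $T_2$, and the Cauchy--Schwarz inequality with
$H_j\preceq A_j\preceq A_b$ to $T_3$. Theorems \ref{thm:lasso} and
\ref{thm:proj} then yield
\begin{gather*}
|T_1|\lesssim b^3\theta_b^2,\qquad
|T_2|\le\Lambda_b\|u^{(b)}\|_1\le2b^2\theta_b^2,\\
|T_3|\le\sum_{j=1}^b\bigl(\|h^{(b)}\|_{A_b}+\|h^{(j)}\|_{A_j}\bigr)
\|u^{(b)}\|_{A_b}\lesssim b^{7/2}\theta_b^2 .
\end{gather*}
Next, Lemma \ref{lem:event} with $S=\emptyset$ holds for every vector $u$,
including the data-dependent vector $h^{(j)}$. Hence
\[
\sqrt{N_b}\,|W_r-W_r^0|\le\sum_{j=1}^b|(h^{(j)})^\top\xi^{(j)}|
\le\sum_{j=1}^b\bigl(\Lambda_j\|h^{(j)}\|_1+\theta_j\|h^{(j)}\|_{A_j}\bigr)
\lesssim b^4\theta_b^2 .
\]
As $\theta_b^2\lesssim q_b\log p$, this proves \eqref{eq:main}.

For the limit, note that $\tau=(v^0)^\top Jv^0\ge\|v^0\|_2^2/K\ge1/K$ and that
$P(\mE)\to1$. It is therefore enough to treat $W_r^0$. Its summands
$(x_i^\top v^0)\varepsilon_i$ are i.i.d.\ with mean zero and variance
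$\phi\tau$. Given $x_i$, apply \eqref{eq:mgf} below with $t=\pm K^{-2}$ to a
largest coordinate of $x_i$. This shows that
$\E(\|x_i\|_\infty^4\varepsilon_i^4)\lesssim1$. Also
$\|v^0\|_1^2\le q_b\|v^0\|_2^2\le Kq_b\tau$. Consequently
\[
\frac{\E\{(x_i^\top v^0)^4\varepsilon_i^4\}}{N_b\,\phi^2\tau^2}
\lesssim\frac{q_b^2}{\phi^2N_b}\to0,
\]
and Lyapunov's central limit theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:original}]
Since $q_j\le3js_0s_r$, we have
$(j^3q_j\lambda_j)^2\le9C^2j^8/(c\,c_1^{(j)})$, so Assumption \ref{ass:size}
holds when $c$ is large. Since $b^5=o(N_b^\epsilon)$, we have
$b^4q_b\log p\le3b^5s_0s_r\log p=o(\sqrt{N_b})$. Now apply Theorem
\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:event}]
Let $|t|\le K^{-2}$ and $\eta_i=x_i^\top\beta^0$. The point
$\beta^0+\phi te_k$ lies in the ball of (A3), so Taylor's formula gives
\begin{equation}\label{eq:mgf}
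\log\E(e^{tx_{ik}\varepsilon_i}\mid x_i)
=\frac{G(\eta_i+\phi tx_{ik})-G(\eta_i)-\phi tx_{ik}\,g(\eta_i)}{\phi}
\le K^4t^2 .
\end{equation}
The variables $g'(\eta_i)x_{ik}x_{il}$ and $g'(\eta_i)x_{ik}x_i^\top v^0$ are
bounded by $K^3$. By Hoeffding's lemma, their centered versions have
log-moment generating functions at most $K^6t^2$. Thus each entry $Z$ of
$\xi^{(j)}$, $\zeta^{(j)}$ or $A_j^0-N_jJ$ satisfies
$\E e^{\pm tZ}\le\exp(K^6N_jt^2)$. For each $j$, there are at most $2p^2$ such
entries.

Put $m_j=\max(1,j/p)$. Then
$\log(pj)\le2\log p+(m_j-1)\le2m_j\log p$. Take $t=\sqrt{\log(pj)/N_j}$, which
is at most $j\lambda_j\le K^{-2}$. Markov's inequality gives
$P(|Z|>8K^6N_jt)\le2(pj)^{-7}$, and $8K^6N_jt\le\frac12\Lambda_j\sqrt{m_j}$
because $C\ge32K^6$. Let $\mE$ be the event that
\[
\max\bigl(\|\xi^{(j)}\|_\infty,\ \|\zeta^{(j)}\|_\infty,\
\|A_j^0-N_jJ\|_\infty\bigr)\le\tfrac12\Lambda_j\sqrt{m_j}
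\qquad\text{for all }j\le b .
\]
Its complement has probability at most
$4p^{-5}\sum_{j\ge1}j^{-7}\le p^{-2}$.

On $\mE$, the inequality $\|u\|_1\le\sqrt p\,\|u\|_2$ gives
$|u^\top w|\le\frac12\Lambda_j(\|u\|_1+\sqrt j\,\|u\|_2)$. Since $j\le q_j$ and
$\|u_S\|_1\le\sqrt{q_j}\,\|u\|_2$, it follows that
\[
4|u^\top w|+8\Lambda_j\|u_S\|_1
\le2\Lambda_j\|u\|_1+10\Lambda_j\sqrt{q_j}\,\|u\|_2 .
\]
Finally, (A4) gives
$N_j\|u\|_2^2/K\le N_ju^\top Ju\le\|u\|_{A_j^0}^2+j\Lambda_j\|u\|_1^2$. Taking
square roots,
\[
10\Lambda_j\sqrt{q_j}\,\|u\|_2
\le\theta_j\|u\|_{A_j^0}+\sqrt{100Kjq_j\lambda_j}\;\Lambda_j\|u\|_1 ,
\]
and $100Kjq_j\lambda_j\le1$ by Assumption \ref{ass:size}.
\end{proof}

\end{document}
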